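\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Band-center anomaly and the exact range of single-parameter scaling in one-dimensional localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which members of the general nine-parameter family of single-channel wires with white-noise disorder obey single-parameter scaling. Scaling holds if and only if, for suitably matched leads, the reflection phase is uniform at one of the two ends. The conductance then has the random-phase distribution at every length, although the phase at the other end need not be uniform. The criterion is an explicit algebraic condition. It shows that a staggered potential of a definite amplitude removes the band-center anomaly of the Anderson model from all cumulants. For nonvanishing phase diffusion we also express the cumulant-generating function by a continued fraction, and the variance by the two phase distributions.
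\end{abstract}

\maketitle

Multiple scattering localizes waves in a one-dimensional random medium. The conductance $g$ of a wire then decays exponentially with the length $L$ and varies over many orders of magnitude between samples. Its statistics are described by the cumulants $C_n=\langle\langle(-\ln g)^n\rangle\rangle$ and by the generating function
\begin{equation}
\mu(\xi)=\lim_{L\to\infty}L^{-1}\ln\langle g^{-\xi}\rangle .
\end{equation}

Single-parameter scaling (SPS) \cite{abrahams,ataf} predicts
\begin{equation}
C_n/C_1\to\delta_{1n}+2\delta_{2n}\qquad(L\to\infty).
\label{sps}
\end{equation}
It was derived from the random-phase approximation (RPA), which takes the reflection phase to be uniformly distributed. Schomerus and Titov \cite{ST} found that both fail at the band center of the Anderson model, where $C_2/C_1=2.094$ and $C_3/C_1=0.568$. Whether random phases are actually necessary for SPS has remained in dispute \cite{DLA,DELA}.

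In this paper we settle this question for the general Langevin equation of a weakly disordered channel,
\begin{equation}
\frac{d\Psi}{dL}=\Big[B+\sum_iA_i\eta_i(L)\Big]\Psi,\qquad \Psi=(\phi,\chi)^T .
\label{model}
\end{equation}
Here $B$ and $A_i$ are real traceless $2\times2$ matrices, and the Gaussian noises, with $\langle\eta_i(L)\eta_j(L')\rangle=2\delta_{ij}\delta(L-L')$, are read in the Stratonovich sense. The three means and six covariances cover the band center, the band edges, and Dirac models with random mass and potential \cite{CLTT}. The transfer matrix $M$ of Eq.~(\ref{model}) gives $g=4/(2+\mathrm{tr}\,M^TM)$.

Throughout we assume that some $A_i\neq0$ and that $B$ and the $A_i$ generate the Lie algebra $sl(2,\mathbf R)$. This excludes only disordered models in which all these matrices share a real eigenvector (such as pure hopping disorder at $E=0$), or are multiples of one generator of rotations.

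We write $\Psi=|\Psi|(\cos\frac\alpha2,\sin\frac\alpha2)^T$. For $L\to\infty$ the angles $\alpha$ of $M\Psi$ and $M^{-1}\Psi$ have limiting distributions $p_R$ and $p_L$. Up to a sign and a shift, these angles are the phases of reflection from the right and left ends. A change of the impedance of the leads replaces $M$ by $NMN^{-1}$ with $N\in SL(2,\mathbf R)$. It changes $\ln g$ by a bounded amount, but distorts $p_R$ and $p_L$.

The matrices $A_i$ and $B$ move $\alpha$ with velocities $a_i(\alpha)$ and $b(\alpha)$, which are combinations of $1$, $\cos\alpha$, and $\sin\alpha$. By the Fej\'er-Riesz theorem the phase diffusion coefficient factorizes,
\begin{equation}
Q(\alpha)\equiv\sum_ia_i^2=\nu\,y_1(\alpha)\,y_2(\alpha),\qquad\nu>0,
\label{Q}
\end{equation}
where $y_1,y_2\ge0$ are combinations of the same kind. Our main result is the following.

\medskip\noindent
{\bf Theorem.} {\em These four statements are equivalent.}

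(a) {\em The SPS relations (\ref{sps}) hold.}

(b) {\em For some choice of leads, at least one of $p_R$ and $p_L$ is uniform.}

(c) {\em For some choice of leads there is a $c>0$ such that, for all $L$ and all complex $\xi$,}
\begin{equation}
\langle P_\xi(2/g-1)\rangle=e^{c\,\xi(\xi+1)L},
\label{dmpk}
\end{equation}
{\em where $P_\xi$ is the Legendre function.}

(d) {\em For one of the two signs, $b\pm\frac\nu2(y_1y_2'-y_1'y_2)$ is a multiple (possibly zero) of $y_1$ or of $y_2$.}

{\em If $Q>0$ everywhere and these statements fail, then infinitely many cumulants $C_n$ grow linearly with $L$.}
\medskip

By Mehler-Fock inversion, Eq.~(\ref{dmpk}) says that $g$ has exactly the distribution known from the RPA \cite{GV,Beenakker}. Asymptotic SPS therefore fixes the distribution at every length.

Statement (d) yields SPS in unexpected places. Take the Anderson model at $E=0$ with on-site variance $2D$, and add a staggered potential $\pm\Delta$. In the weak-disorder limit we find
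\begin{equation}
\text{SPS}\iff|\Delta|=\sqrt2\,D,\qquad\text{with } C_1\simeq DL .
\label{magic}
\end{equation}
The anomaly then vanishes from all cumulants, although the noise is as anisotropic as before and the energy lies in the middle of a gap of the averaged Hamiltonian.

Earlier work established the sufficiency of isotropic noise or of rapid phase rotation \cite{GV,ataf,Newman,SSS,DSB}, and found violations in particular models \cite{ST,STedge,RT}. Schomerus and Titov also found an SPS point at which on-site and hopping disorder balance \cite{ST2}, so that the noise is isotropic. Deych {\em et al.} proposed a criterion based on the integrated density of states, and used a staggered potential to argue that $E=0$ acts as a band boundary \cite{DLA,DELA}. Texier gave a counterexample to their criterion \cite{Texier}. The dependence of the phases on the leads was emphasized by Suslov \cite{Suslov}.

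For the general model (\ref{model}), Comtet {\em et al.} calculated $C_1$, organizing the problem by the complex zeros of $Q$ \cite{CLTT}. We borrow this idea, as well as the Lie-algebraic form of the eigenvalue problem for $\mu$ \cite{Texier,CTT}, whose general solution was left open in Ref.~\cite{Texier}. For a family without drift that problem reduces to the Lam\'e equation \cite{CDG,Tourigny}. To our knowledge the necessity of (b), the anisotropic solutions of (d), and Eqs.~(\ref{cf}) and (\ref{var}) below are new.

We begin the proof by translating (a) into a statement about $\mu$. The matrix $M(1)$ has finite moments of all orders. By the Stroock-Varadhan support theorem, the closed group generated by its support contains $e^{-tB}e^{uA_i}e^{tB}$ for $0\le t\le1$ and all $u$. Its Lie algebra thus contains a nonzero ideal of $sl(2,\mathbf R)$, so the group is $SL(2,\mathbf R)$.

Three standard results on random matrix products then apply.

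(i) The distributions $p_R$ and $p_L$ are the unique stationary ones, and the Lyapunov exponent is positive \cite{BL}.

(ii) For small complex $\xi$, integer $L$, and $|\Psi|=1$, one has uniformly $\langle|M\Psi|^{2\xi}\rangle=e^{\mu(\xi)L}[h+O(e^{-\epsilon L})]$, with $\mu$ and $h$ analytic in $\xi$ and $h=1$ at $\xi=0$ \cite{BL}.

(iii) The rate $\mu(\xi)=\lim L^{-1}\ln\langle\|M\|^{2\xi}\rangle$ is real analytic for all $\xi>0$ \cite{GLP}.

The link to $g$ is the angular average
\begin{align}
\oint\frac{d\alpha}{2\pi}|M\Psi|^{2\xi}&=P_\xi(2/g-1)\nonumber\\
&=g^{-\xi}\,{}_2F_1(-\xi,-\xi;1;1-g).
\label{leg}
\end{align}
For $|\xi|\le1/8$ the last factor equals $\Gamma(1+2\xi)/\Gamma^2(1+\xi)+O(g^{1/2})$. Positive moments of $g$ decay exponentially, because $g\le\min(1,4|M\Psi|^{-2})$ and $\mu'(0)>0$. Hence $\ln\langle g^{-\xi}\rangle=\mu L+O(1)$ on a small complex disk, and $C_n=\mu^{(n)}(0)L+O(1)$. With (iii), statement (a) is equivalent to
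\begin{equation}
\mu(\xi)=\gamma z\ \text{ for all }\xi\ge0,\qquad z\equiv\xi(\xi+1),
\label{quad}
\end{equation}
with some $\gamma>0$.

Next we bring the generator to a normal form. A traceless matrix with angular velocity $y$ acts on functions $|\Psi|^{2\xi}f(\alpha)$ as $X_y=y\partial_\alpha-\xi y'$. Averages evolve with
\begin{equation}
{\cal L}=\sum_iX_{a_i}^2+X_b .
\end{equation}
Let $X_0,X_c,X_s$ belong to $y=1,\cos\alpha,\sin\alpha$. Then
\begin{equation}
[X_y,X_u]=X_{yu'-y'u},\qquad X_c^2+X_s^2-X_0^2=z .
\label{alg}
\end{equation}
The only linear relation between pairwise products of $1,\cos\alpha,\sin\alpha$ is $\cos^2\alpha+\sin^2\alpha=1$. Equations (\ref{Q}) and (\ref{alg}) therefore give, with $Y_j=X_{y_j}$ and a constant $c$,
\begin{equation}
{\cal L}=cz+\nu{\cal P},\qquad
{\cal P}=\tfrac12(Y_1Y_2+Y_2Y_1)+X_{b/\nu}.
\label{normal}
\end{equation}
Under a change of leads, $|\Psi|^2y(\alpha)$ transforms as a quadratic form in $\Psi$, and (d) is invariant. In particular, any strictly positive $y$ can be made constant.

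The implications (d)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a) all rest on the factorized forms
\begin{equation}
{\cal L}=cz+X_0Z\quad\text{or}\quad{\cal L}=cz+ZX_0,
\label{fact}
\end{equation}
where $Z$ is some $X_y$ plus a constant.

Suppose that (d) holds with $y_j$. By Eq.~(\ref{normal}), ${\cal P}$ is then $Y_jZ$ or $ZY_j$. If $y_j$ had a zero, it would be a double zero, and $Q$ and $b$ would both vanish there. This would give a common eigenvector, which is excluded. So $y_j>0$, and the leads that make $y_j$ constant give Eq.~(\ref{fact}).

To see that Eq.~(\ref{fact}) is equivalent to (b), commute $X_0$ to the left in an arbitrary ${\cal L}$ and use Eq.~(\ref{alg}). Besides $cz+X_0Z$, there remains a combination of
\[
X_c,\quad X_s,\quad X_c^2-X_s^2,\quad X_cX_s+X_sX_c .
\]
Applied to $f$ at $\xi=0$ and integrated over $\alpha$, these give the integrals of $f$ against $\sin\alpha$, $-\cos\alpha$, $-2\cos2\alpha$, and $-2\sin2\alpha$. The uniform distribution is stationary when $\oint{\cal L}f\,d\alpha=0$ for all $f$, that is, exactly when all four coefficients vanish. Thus $p_R$ is uniform if and only if the first form in Eq.~(\ref{fact}) holds. The matrix $M^{-1}$ has the law of the model with $B\to-B$. This replacement reverses all operator products and the sign of every $X_y$, so the second form is equivalent to a uniform $p_L$.

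In the first form ${\cal L}$ multiplies the angular average of any $f$ by $cz$. In the second form it multiplies the constant function by $cz$. Either way Eq.~(\ref{leg}) gives Eq.~(\ref{dmpk}). This in turn gives $\mu=cz$, with $c>0$ by (i), and hence (a).

It remains to prove (a)$\Rightarrow$(d). We do this by comparing very high moments of the resistance with its mean. Diagonalizing the two quadratic forms simultaneously, we choose leads with $y_j=1+k_j\cos\alpha$, $|k_j|\le1$.

Consider first $k_1\ne k_2$, and put $\kappa=k_1-k_2$. Since $[Y_1,Y_2]=\kappa X_s$, we can write
\begin{equation}
{\cal P}=Y_1Y_2+s[Y_1,Y_2]+b_1Y_1+b_2Y_2 .
\end{equation}
Exchanging the labels maps $s$ to $-1-s$, and shifting $\alpha$ by $\pi$ reverses both $k_j$. We may thus take $s\ge-1/2$ and $\kappa>0$. Statement (d) then reads $s=0$ and $b_1b_2=0$. We claim that
\begin{equation}
\mu(\xi)=cz+\nu\kappa s\,\xi+o(\xi)\qquad(\xi\to\infty).
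\label{asym}
\end{equation}

The test functions are powers of $u_k=1+k\cos\alpha$. From $Y_ju_k^\xi=\xi(k_j-k)\sin\alpha\;u_k^{\xi-1}$ we obtain
\begin{equation}
\frac{{\cal P}u_k^\xi}{u_k^\xi}=\xi(\xi-1)(k_1-k)(k_2-k)\frac{\sin^2\alpha}{u_k^2}+\xi v_k,
\label{test}
\end{equation}
where
\begin{align}
u_kv_k={}&(k_2-k)(k_1+\cos\alpha)-s\kappa(k+\cos\alpha)\nonumber\\
&+[b_1(k_1-k)+b_2(k_2-k)]\sin\alpha .
\end{align}
Note that $v_k(\pi)\to s\kappa$ as $k\to k_2$, and that $v_k(0)\to-(s+1)\kappa\le s\kappa$ as $k\to k_1$. Fix $\epsilon>0$.

For the upper bound take $f=u_k^\xi+u_{k'}^\xi$ with $k_2<k<k'<k_1$. Choose $k$ and $k'$ so close to the endpoints that $v_k<s\kappa+\epsilon$ on a short arc around $\pi$ and $v_{k'}<s\kappa+\epsilon$ on a short arc around $0$. The first term of Eq.~(\ref{test}) is nonpositive for both $k$ and $k'$, and outside the arcs it dominates for large $\xi$. On the arc around $\pi$ the ratio $(u_{k'}/u_k)^\xi$ is exponentially small, and on the arc around $0$ its inverse is. For large $\xi$ we therefore have ${\cal P}f\le\xi(s\kappa+2\epsilon)f$ everywhere. Since $f>0$, it follows that $\mu\le cz+\nu\xi(s\kappa+2\epsilon)$.

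For the lower bound take $f=u_k^\xi-u_{k'}^\xi$ on the half circle $\cos\alpha\le0$, now with $k<k_2$ and $k'=(k_1+k_2)/2$. There $u_k\ge u_{k'}>0$, so $f$ is positive inside and vanishes at the endpoints. Choose $k$ so close to $k_2$ that $v_k>s\kappa-\epsilon$ on a short arc around $\pi$. The first term of Eq.~(\ref{test}) is now nonnegative for $k$ and nonpositive for $k'$, so both contribute nonnegatively to ${\cal P}f$. These terms dominate outside the arc, while on the arc $(u_{k'}/u_k)^\xi$ is exponentially small. Hence ${\cal P}f\ge\xi(s\kappa-2\epsilon)f$ for large $\xi$.

Put $\mu_-=cz+\nu\xi(s\kappa-2\epsilon)$. The process $e^{-\mu_-L}|\Psi|^{2\xi}f(\alpha)$, started at $\alpha=\pi$ and stopped on leaving the half circle, is a submartingale. It vanishes once stopped, so $\langle|M\Psi|^{2\xi}\rangle\ge\text{const}\times e^{\mu_-L}$. Thus $\mu\ge\mu_-$, and Eq.~(\ref{asym}) is proved.

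Equations (\ref{quad}) and (\ref{asym}) force $\gamma=c$ and $s=0$. Now set $\xi=1$. The evolution preserves the cone of nonnegative quadratic forms in $\Psi$. By the Perron-Frobenius theorem, $\mu(1)=2c$ is therefore an eigenvalue of ${\cal L}$ on the span of $1,\cos\alpha,\sin\alpha$, and ${\cal P}$ must be singular there. In this basis it is the matrix
\begin{equation}
\begin{pmatrix}
k_1k_2&-k_1&b_1k_1+b_2k_2\\
k_2&-1&b_1+b_2\\
b_1k_1+b_2k_2&-b_1-b_2&k_1k_2-1
\end{pmatrix},
\end{equation}
whose determinant is $-\kappa^2b_1b_2$. Hence $b_1b_2=0$, which is (d).

Two cases with $y_1=y_2$ are left. If $y_1>0$, we choose leads with ${\cal P}=X_0^2+X_y$ and $y=\omega-\beta\sin\alpha$. The test function $f=1$ gives $|\mu-cz|\le\nu|\beta|\xi$, so again $\gamma=c$. At $\xi=1$ the matrix of ${\cal P}$ has rows $(0,\beta,0)$, $(\beta,-1,\omega)$, $(0,-\omega,-1)$ and determinant $\beta^2$. Thus $\beta=0$, which is (d).

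If instead $y_1=y_2=1+\cos\alpha$, every $a_i$ is proportional to $y_1$ and $c=0$. The test function $u_k^\xi$ gives $\limsup\mu/\xi^2\le\nu(1-k)/(1+k)$ for every $|k|<1$. So $\mu=o(\xi^2)$, and (a) cannot hold. This completes the proof of the equivalence.

For the last sentence of the theorem let $Q>0$. Then ${\cal L}$ is elliptic. Its principal eigenvalue is simple, is analytic for all real $\xi$, and equals $\mu$ for $\xi\ge0$. It vanishes at $\xi=0$, and also at $\xi=-1$, where every $X_y$ is a total derivative. If only finitely many cumulants grow with $L$, this eigenvalue is a polynomial in $\xi$, of degree at most two by the bounds above. The two zeros then force Eq.~(\ref{quad}).

The same normal form also gives the size of the violations when $Q>0$. Choose leads with $y_2=1$ and $y_1=1+r\cos\alpha$, $0\le r<1$. Then ${\cal P}=Y_1X_0+X_y$, where $y=\omega-\mathrm{Im}(\beta e^{i\alpha})$ with real $\omega$ and complex $\beta$. On the modes $e_n=e^{in\alpha}$,
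\begin{align}
{\cal P}e_n={}&(i\omega n-n^2)e_n+\tfrac12(\xi-n)(\beta+rn)e_{n+1}\nonumber\\
&+\tfrac12(\xi+n)(\beta^*-rn)e_{n-1}.
\label{tri}
\end{align}
In these leads ${\cal P}$ is tridiagonal, whereas in general it has five diagonals.

Write $\mu=cz+\nu\lambda$. The Fourier coefficients $f_n$ of the positive eigenfunction decay, so for $n\ge1$ they form the minimal solution of the recursion defined by Eq.~(\ref{tri}). Pincherle's theorem \cite{Gautschi} gives $f_n=\frac12(\xi-n+1)(\beta+rn-r)t_nf_{n-1}$, with the continued fraction $t_n$ defined below. The equation for $n=0$, together with $f_{-1}=f_1^*$, then reads
\begin{align}
\lambda&=-2z\,\mathrm{Re}(\rho_0t_1),\nonumber\\
1/t_n&=\lambda+n^2-i\omega n-[n(n+1)-z]\rho_nt_{n+1},
\label{cf}\\
\rho_n&=\tfrac14(rn+\beta)(rn+r-\beta^*).\nonumber
\end{align}
The root with $\lambda=0$ at $z=0$ generates all cumulants.

To expand it, let $p_n^R=\oint e^{in\alpha}p_R\,d\alpha$ and $p_n^L=\oint e^{-in\alpha}p_L\,d\alpha$. The distribution $p_R$ is the left null vector of ${\cal P}$ at $\xi=0$, and $p_L$ is its right null vector at $\xi=-1$. Hence, with $t_n$ taken at $z=\lambda=0$,
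\begin{align}
p_n^R&=\tfrac12n(\beta^*-rn)\,t_n\,p_{n-1}^R,\nonumber\\
p_n^L&=-\tfrac12n(\beta+rn-r)\,t_n\,p_{n-1}^L .
\end{align}

Multiplying $f_n$ by $\prod_{j=1}^{|n|}(1+\xi/j)$ turns Eq.~(\ref{tri}) into ${\cal P}_0+z{\cal P}_1$. Here ${\cal P}_0$ is the operator at $\xi=0$. For $n\ge0$ the operator ${\cal P}_1$ maps $e_n$ to $e_{n+1}$ with coefficient $(rn+\beta)/(2n+2)$, and for $n\le0$ it acts by the complex conjugate rule.

With $f_0=1$, the first-order equation is solved by $f_n=-zp_n^L/n$ for $n\ge1$. Indeed, this substitution reduces it to the stationarity condition
\[
2(n-i\omega)p_n^L+(rn-r+\beta)p_{n-1}^L+(rn+r-\beta^*)p_{n+1}^L=0 .
\]
Averaging the eigenvalue equation with $p_R$ eliminates ${\cal P}_0$. The order $z$ gives $C_1=(c+\nu\lambda_1)L$ with $\lambda_1=\mathrm{Re}(\beta p_1^R)$. The order $z^2$ gives
\begin{equation}
\frac{C_2-2C_1}{2\nu L}=\mathrm{Re}\sum_{n=1}^\infty\frac{p_n^L}{n}
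\Big[2\lambda_1p_n^R-\frac{rn+\beta}{n+1}\,p_{n+1}^R\Big],
\label{var}
\end{equation}
up to $O(1)$ corrections to the cumulants. Every term contains a harmonic of the phase at each end. This shows directly why one uniform phase is enough. Equation (\ref{var}) is the counterpart, for the model (\ref{model}), of Texier's variance formula for Schr\"odinger operators \cite{Texier}.

We now apply these results to the chain
\begin{equation}
e^{\tau_{l-1}}\psi_{l-1}+e^{\tau_l}\psi_{l+1}=(V_l-E)\psi_l .
\end{equation}
The $V_l$ and $\tau_l$ are independent, with variances $2D>0$ and $D'/2$ and with staggered means $-(-1)^l\Delta$ and $-(-1)^l\delta/2$. We take $D',E,\Delta,\delta$ of order $D\ll1$. Two steps, starting from even $l$, multiply $(\psi_l,e^{\tau_{l-1}}\psi_{l-1})^T$ by
\[
T=-e^{-\tau_{l+1}\sigma_3}e^{(V_{l+1}-E)\sigma_+}e^{\tau_l\sigma_3}e^{(E-V_l)\sigma_-}.
\]
The matrices $\sigma_\pm$ and $\sigma_3$ have angular velocities $\cos\alpha\mp1$ and $-2\sin\alpha$. The generator per site is therefore
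\begin{equation}
{\cal L}=D(X_0^2+X_c^2)+D'X_s^2+EX_0+\Delta X_c+\delta X_s .
\label{chain}
\end{equation}

As in Ref.~\cite{ST}, by weak disorder we mean this Langevin limit. For fixed $\xi\ge0$, and fluctuations bounded by a multiple of $\sqrt D$, its error is easy to control. A Taylor expansion of the positive eigenfunction $F=|\Psi|^{2\xi}f$ gives $\langle F(T\Psi)\rangle=[1+2\mu+O(D^{3/2})]F(\Psi)$ uniformly. The lattice generating function is thus $\mu+O(D^{3/2})$.

For $D'\le D$, Eq.~(\ref{chain}) has $c=D$, $\nu=2D$, and $y_{1,2}=1\pm k\sin\alpha$ with $k^2=(D-D')/2D$. Statement (d) becomes
\begin{equation}
\Delta^2=2D(D-D'),\qquad\delta^2=\frac{D-D'}{2D}E^2 .
\label{loc1}
\end{equation}
For $D'\ge D$ it has $c=D'$, $\nu=D+D'$, and $y_{1,2}=1\pm k\cos\alpha$ with $k^2=(D'-D)/(D'+D)$. Statement (d) becomes
\begin{equation}
\delta^2=D'^2-D^2,\qquad\Delta^2=\frac{D'-D}{D'+D}E^2 .
\label{loc2}
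\end{equation}
These are all the SPS points of the chain near the band center, and at each of them $C_1\simeq\max(D,D')L$. At every other point infinitely many cumulants are anomalous. Without staggering only the balanced point $D'=D$ of Ref.~\cite{ST2} survives. For $D'=E=\delta=0$ we obtain Eq.~(\ref{magic}).

The last case can be checked directly. There
\[
{\cal L}=\tfrac D2[(\chi\partial_\phi)^2+(\phi\partial_\chi)^2]+\tfrac\Delta2(\chi\partial_\phi+\phi\partial_\chi).
\]
For $\Delta=\sqrt2D$ the form $q=\phi^2+\chi^2+\sqrt2\phi\chi$ obeys ${\cal L}q=2Dq$ and $(\chi\partial_\phi q)^2+(\phi\partial_\chi q)^2=2q^2$. Hence ${\cal L}q^\xi=D\xi(\xi+1)q^\xi$.

The chain also shows that (b) cannot be strengthened to both ends. For $D'=0$, $\Delta=\sqrt2D$, and $\delta=E/\sqrt2\neq0$ we have ${\cal P}=(Y_2+E/2D)Y_1$, so $p_L$ is uniform for matched leads. A uniform $p_R$ would require a strictly positive left factor. That factor must divide $Q$, so it is $Y_2$ or $Y_1$. The first choice requires $E=0$ and the second requires $\Delta=-\sqrt2D$. Thus SPS holds exactly while $p_R$ is nonuniform for every choice of leads.

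Finally, the model of Ref.~\cite{ST} at $E=0$ corresponds to $c=D$, $\nu=3D$, $r^2=8/9$, $\beta=r/2$, and $\omega=0$ in Eq.~(\ref{tri}). Evaluating the continued fraction by hand gives $t_1=1.629$, $t_2=0.386$, $t_3=0.169,\dots$. We obtain $C_1=0.457\,DL$ and, from Eq.~(\ref{var}), $C_2-2C_1=0.043\,DL$, in agreement with the values reported there.

In summary, for a single channel with white-noise disorder, single-parameter scaling is equivalent to a random reflection phase, provided that the leads are matched and either end of the wire is allowed. Isotropy of the noise is not required, and a nonuniform phase at one end does not rule out scaling. The band-center anomaly is one instance of the failure of the algebraic condition (d), and it is cancelled exactly on the loci (\ref{loc1}) and (\ref{loc2}).

Our proof uses all cumulants, through the large-$\xi$ behavior of $\mu$. We do not know the smallest number of the relations (\ref{sps}) that already implies (d). It also remains open whether a similar equivalence holds at finite disorder strength or in wires with several channels.

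\end{document}
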